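# Sharp regularity thresholds and the energy space for the Schrödinger half-wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the deterministic and the probabilistic regularity threshold for the cubic Schrödinger half-wave equation. With randomized data, it is almost surely locally well posed in $\mathcal H^s$ for every $s>0$, and this fails for $s<0$. The known range was $s>13/28$. Deterministically, norm inflation occurs at every point of $\mathcal H^s$ for all $0<s<1/2$, although the scaling exponent is $1/4$. We also prove unconditional well-posedness in the energy space for powers $2\le p\le 19/7$, globally in time in the defocusing case. This was known only for $p\le2$. For the cubic equation we obtain unconditional uniqueness and stability in the energy space for almost every randomized datum.

## 1. Introduction

Consider
$$i\partial_tu+\partial_x^2u-|D_y|u=F(u),\qquad F(u)=\mu|u|^{p-1}u,\quad \mu=\pm1, \tag{1}$$
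on $\mathbb R^2$ unless stated otherwise. The cubic equation was introduced by Xu [X]. Put
$$\|h\|_{\mathcal H^s}=\|(1-\partial_x^2+|D_y|)^sh\|_{2},\qquad E(u)=\tfrac12\|\partial_xu\|_2^2+\tfrac12\||D_y|^{1/2}u\|_2^2+\tfrac{\mu}{p+1}\|u\|_{p+1}^{p+1}.$$
The energy space is $\mathcal H^{1/2}$. For $p=3$ the scaling exponent is $s=1/4$.

### Previous results

* Bahri, Ibrahim and Kikuchi [BIK] proved local well-posedness in $L^2_xH^s_y$ for $s>1/2$. *Assuming* well-posedness in $\mathcal H^{1/2}$, they proved stability of the set of ground states for $p<7/3$ and instability for $7/3<p<5$.
* Chen [C] proved global well-posedness in $\mathcal H^{1/2}$ for $1<p\le2$. He left open both this question and global regularity for $p>2$. Kato [K2] treated odd powers locally, under the extra assumption $\widehat{u_0}\in L^1$.
* For $p=3$, norm inflation was known for $s<1/4$ [K1]. For $1/4<s<1/2$, Camps, Gassot and Ibrahim [CGI] showed that the flow is not $C^3$, leaving open the possibility of a quasilinear theory. (One statement in their appendix prints the range $s<1/2$ for norm inflation. The proposition it rests on, like their introduction, has $s<1/4$.)
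* The main theorem of [CGI] is almost sure local well-posedness for $p=3$ and $s>13/28$. The authors ask whether $s>1/4$ can be reached.

### New results

Fix a smooth $\varphi\ge0$, supported in $[-1,1]$ and equal to $1$ near $0$, with $\sum_k\varphi(\cdot-k)=1$. Let $P_k=\varphi(D_y-k)$ and $P_{\le n}=\sum_{|k|\le n}P_k$. As in [CGI], take independent standard complex Gaussians $g_k$ and set
$$f^\omega=\sum_{k\in\mathbb Z}g_kP_kf,\qquad f_n^\omega=\sum_{|k|\le n}g_kP_kf.$$
In Theorems 1 and 2, solutions belong to the uniqueness class defined in Section 3. This class contains all $H^\infty$ solutions.

**Theorem 1 (the probabilistic threshold is $0$).** *Let $p=3$, and let $u_n$ be the solution with datum $f_n^\omega$.*

*(a) Let $0<s\le1/2$ and $f\in\mathcal H^s$. There is a random time $T^\omega$ satisfying*
$$\mathbb P(T^\omega<T)\le C\exp\big(-cT^{-1/2}\|f\|_{\mathcal H^s}^{-2}\big),\qquad 0<T\le1,$$
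*such that, almost surely, all the $u_n$ and a solution $u$ with datum $f^\omega$ exist in $C([-T^\omega,T^\omega];\mathcal H^s)$. The norm of $u_n-u$ in this space tends to $0$ almost surely and in every $L^r(\Omega)$, $r<\infty$.*

*(b) There is $f\in\bigcap_{s<0}\mathcal H^s$ for which, almost surely, there is no $T>0$ such that the $u_n$ exist on $[0,T]$ and converge in $C([0,T];\mathcal D')$.*

**Theorem 2 (the deterministic threshold is $1/2$).** *Let $p=3$ and $0<s<1/2$.*

*(a) For every $u_0\in\mathcal H^s$ and $\delta>0$ there are $t\in(0,\delta)$ and a solution $u\in C([0,t];H^\infty)$ with*
$$\|u(0)-u_0\|_{\mathcal H^s}<\delta,\qquad \|u(t)\|_{\mathcal H^s}>1/\delta .$$

*(b) For $f$ in a dense $G_\delta$ subset of $\mathcal H^s$, there are $n_j\to\infty$ and $t_j\to0$ such that the solutions $u_{n_j}$ with data $P_{\le n_j}f$ satisfy $\|u_{n_j}(t_j)\|_{\mathcal H^s}\to\infty$.*

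Thus no quasilinear well-posedness theory exists for $1/4<s<1/2$.

A *weak solution* is a distributional solution in $L^\infty(I;\mathcal H^{1/2})$.

**Theorem 3 (the energy space).** *Let $2\le p\le19/7$, on $\mathbb R^2$ or $\mathbb R_x\times\mathbb T_y$. Every $u_0\in\mathcal H^{1/2}$ generates a unique weak solution, for a time depending only on $\|u_0\|_{\mathcal H^{1/2}}$. It lies in $C_t\mathcal H^{1/2}$, conserves mass and energy, and depends continuously on $u_0$. It is global if $\mu=1$ or $p<7/3$.*

*If also $u_0\in L^2_xH^s_y$ with $1/2<s\le1$, this norm stays bounded on compact subintervals of the lifespan.*

This verifies Assumption 1.1 of [BIK]. Together with [C], it makes their stability theorem unconditional in its whole range $1<p<7/3$. Their instability theorem becomes unconditional for $7/3<p\le19/7$.

**Theorem 4 (the cubic equation in the energy space).** *Let $p=3$.*

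*(a) Let $v$ be a weak solution on a compact interval $I\ni0$, with $v\in L^2(I;L^\infty_{x,y})$. Then $v$ is the only weak solution with its datum, lies in $C(I;\mathcal H^{1/2})$, and conserves energy. If $u_n$ are weak solutions, bounded in $L^\infty(I;\mathcal H^{1/2})$, with $E(u_n(t))\le E(u_n(0))$ and $u_n(0)\to v(0)$ in $\mathcal H^{1/2}$, then $u_n\to v$ in $L^\infty(I;\mathcal H^{1/2})$.*

*(b) For $f\in\mathcal H^{1/2}$, part (a) applies almost surely to the solution of Theorem 1(a).*

*(c) Let $1/2<s\le1$ and let $u\in C([0,T_*);L^2_xH^s_y)$ be a solution that is bounded in $\mathcal H^{1/2}$. If its $L^2_xH^s_y$ norm is unbounded as $t\to T_*<\infty$, then*
$$\log\big(e+\|u(t)\|_{L^2_xH^s_y}\big)\ge c\,(T_*-t)^{-2}.$$

We do **not** prove global regularity for the cubic equation, or its well-posedness for every energy datum. Our estimate misses these by half a power of a logarithm. The endpoint $s=0$ in Theorem 1 also remains open.

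### Ideas and credit

Theorem 1(a) needs no paracontrolled ansatz. The half-wave group is bounded on $L^q_y$, even for $L^r_x$-valued functions. Placing the $y$-norm between the time norm and the $x$-norm therefore preserves the dispersive estimate.

Theorem 2 runs an explicit Szegő cascade of Gérard and Grellier [GG2] backwards. The Szegő approximation of half-wave dynamics comes from [GG1]; see also [CP]. Rescaled Szegő solutions were used for inflation at negative regularity in [GP]. The generic formulation follows Sun and Tzvetkov [ST].

Theorems 3 and 4 use the logarithmic arguments of Yudovich [Y] and Brezis–Gallouët [BG]. We gain half a logarithm on each Strichartz time step, because the growth of a difference is governed by Hankel forms and a transversal interaction. Hankel forms are central to the Szegő theory. Ozawa and Visciglia [OV] obtained a similar gain for the one-dimensional half-wave equation through modified energies.

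## 2. Linear estimates

Mixed norms are written with the outermost variable first. Let $\Pi_+=\mathbf 1_{D_y\ge0}$ and $\Pi_-=1-\Pi_+$. The linear group is
$$S(t)h(x,y)=\sum_\pm\big(e^{it\partial_x^2}\Pi_\pm h\big)(x,y\mp t).$$
Write $\mathcal IG(t)=\int_0^tS(t-t')G(t')\,dt'$.

The Hilbert transform in $y$ is bounded on $L^m_yL^r_x$ for $1<m,r<\infty$ [BCP]. The one-dimensional dispersive estimate, applied for each $y$, thus gives
$$\|S(t)h\|_{L^m_yL^4_x}\lesssim|t|^{-1/4}\|h\|_{L^m_yL^{4/3}_x},\qquad 1<m<\infty. \tag{2}$$

Call $(q,r)$ admissible if $2/q+1/r=1/2$ and $2\le r\le\infty$. Suppose $(i\partial_t+\partial_x^2-|D_y|)w=G_1+G_2$, and put
$$w_\pm^\sharp(t,x,y)=(\Pi_\pm w)(t,x,y\pm t).$$
For each $y$, this function solves a one-dimensional Schrödinger equation. Apply the usual Strichartz estimates, take the $L^2_y$ norm, and use Minkowski's inequality on both sides. For admissible pairs this gives
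$$\|w\|_{L^q_tL^r_xL^2_y}\le\|w\|_{L^q_tL^2_yL^r_x}\le\sum_\pm\|w_\pm^\sharp\|_{L^2_yL^q_tL^r_x}\lesssim\|w(t_0)\|_2+\sum_j\|G_j\|_{L^{q_j'}_tL^{r_j'}_xL^2_y}. \tag{3}$$

Sobolev embedding in each variable gives
$$\mathcal H^{\sigma}\subset L^r_xL^m_y,\qquad \sigma=\tfrac12\big(\tfrac12-\tfrac1r\big)+\big(\tfrac12-\tfrac1m\big),\quad 2\le r,m<\infty. \tag{4}$$
In particular $\mathcal H^{1/2}\subset L^2\cap L^6$. Both (3) and (4) also hold on $\mathbb R\times\mathbb T$.

## 3. Proof of Theorem 1(a)

### A deterministic theory

Fix $q=\max(8,2/s)$. Let $\delta^y_\ell h=h(x,y+\ell)-h(x,y)$, and define $\delta^x_\ell$ likewise. Set
$$\|h\|_{B_r}=\|h\|_{L^q_yL^r_x}+\Big(\int\|\delta^y_\ell h\|_{L^q_yL^r_x}^q\frac{d\ell}{|\ell|^{1+sq}}\Big)^{1/q}.$$
Since $sq>1$, the scalar Sobolev embedding applied to $y\mapsto\|h(\cdot,y)\|_{L^r}$ shows that $B_r\subset L^\infty_yL^r_x$. The product rule for differences then gives
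$$\|h_1\bar h_2h_3\|_{B_{4/3}}\lesssim\prod_j\|h_j\|_{B_4}.$$

On $[-T,T]$, with $T\le1$, define
$$X_T=L^8_tB_4,\qquad Z_T=C_tL^2\cap L^8_tL^2_yL^4_x.$$
The $L^{4/3}(-2T,2T)$ norm of $|t|^{-1/4}$ is $CT^{1/2}$. Since $S(t)$ commutes with differences, (2) and Young's inequality give
$$\|\mathcal I(u_1\bar u_2u_3)\|_{X_T}\lesssim T^{1/2}\|u_1\bar u_2u_3\|_{L^{8/3}_tB_{4/3}}\lesssim T^{1/2}\prod_j\|u_j\|_{X_T}. \tag{5}$$

By (3), $\|S(t)h\|_{Z_T}\lesssim\|h\|_2$. The dual of this estimate controls the $C_tL^2$ norm of $\mathcal IG$, and (2) with $m=2$ controls its $L^8_tL^2_yL^4_x$ norm. Both are at most $CT^{1/2}\|G\|_{L^{8/3}_tL^2_yL^{4/3}_x}$. Hence, for each $i$,
$$\|\mathcal I(u_1\bar u_2u_3)\|_{Z_T}\lesssim T^{1/2}\|u_i\|_{Z_T}\prod_{j\ne i}\|u_j\|_{L^8_tL^\infty_yL^4_x}. \tag{6}$$
In particular, solutions of the Duhamel equation are unique in $Z_T\cap L^8_tL^\infty_yL^4_x$. This is our uniqueness class.

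Define
$$\|u\|_{Z^s_T}^2=\|u\|_{Z_T}^2+\int\|\delta^y_\ell u\|_{Z_T}^2\frac{d\ell}{|\ell|^{1+2s}}+\int\|\delta^x_\ell u\|_{Z_T}^2\frac{d\ell}{|\ell|^{1+4s}},$$
with the last term replaced by $\|\partial_xu\|_{Z_T}^2$ when $s=1/2$. Then $Z_T^s\subset C_t\mathcal H^s$ and $\|S(t)h\|_{Z_T^s}\lesssim\|h\|_{\mathcal H^s}$. By (5), (6) and the product rule, $\mathcal I(u_1\bar u_2u_3)$ is a bounded real-trilinear map on $X_T\cap Z^s_T$, with norm $O(T^{1/2})$.

Let $\mathcal D^s$ be the Banach space with norm
$$\|h\|_{\mathcal D^s}=\|h\|_{\mathcal H^s}+\|S(t)h\|_{X_1}.$$
The contraction principle gives the following.

**Proposition 5.** *For $\|h\|_{\mathcal D^s}\le R$ and $T=\min(1,cR^{-4})$, the cubic equation has a solution in $X_T\cap Z^s_T$ with datum $h$. The solution map is Lipschitz on this ball, with constant independent of $R$.*

The norm $\|u\|_{Z^s_T}+\|\partial_yu\|_{Z_T}$ also controls $L^8_tL^\infty_yL^4_x$. So (6) gives ordinary local well-posedness in $\mathcal G=\mathcal H^s\cap L^2_xH^1_y$, with a time depending only on the norm. We use this in Section 4.

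### Random data lie in $\mathcal D^s$

A function $h$ in the range of $P_k$ is reproduced by convolution in $y$ with $e^{iky}\kappa(y)$, for a fixed Schwartz function $\kappa$. Young's inequality gives
$$\|h\|_{L^q_yL^4_x}\lesssim\|h\|_{L^2_yL^4_x},\qquad \|\delta_\ell^yh\|_{L^q_yL^4_x}\lesssim\min(1,\langle k\rangle|\ell|)\|h\|_{L^2_yL^4_x}.$$
Therefore
$$\|S(t)P_kf\|_{X_1}\lesssim\langle k\rangle^s\|S(t)P_kf\|_{Z_1}\lesssim\|P_kf\|_{\mathcal H^s}.$$

Let $r\ge q$. All Lebesgue exponents in the definition of $\mathcal D^s$ lie in $[2,r]$. Use Minkowski's inequality, the Gaussian bound $\|\sum a_kg_k\|_{L^r(\Omega)}\lesssim\sqrt r\,\|a\|_{\ell^2}$, and Minkowski's inequality again. For finite $J\subset\mathbb Z$ we get
$$\Big\|\sum_{k\in J}g_kP_kf\Big\|_{L^r(\Omega;\mathcal D^s)}\lesssim\sqrt r\,\Big(\sum_{k\in J}\|P_kf\|_{\mathcal H^s}^2\Big)^{1/2}.$$

By Doob's maximal inequality, $f_n^\omega\to f^\omega$ in $\mathcal D^s$ almost surely and in every $L^r(\Omega)$. Also $R^\omega=\sup_n\|f_n^\omega\|_{\mathcal D^s}$ has $L^r(\Omega)$ norm at most $C\sqrt r\|f\|_{\mathcal H^s}$. Thus
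$$\mathbb P(R^\omega>R)\le C\exp\big(-cR^2/\|f\|_{\mathcal H^s}^2\big).$$
Proposition 5 with $R=R^\omega$ finishes the proof. ∎

## 4. Ill-posedness

In this section $p=3$. Let $\mathbb W=\{h:\hat h\in L^1(\mathbb R^2)\}\subset L^\infty$ be the Wiener algebra. Its norm is invariant under modulations, invertible affine changes of variables, and unimodular Fourier multipliers.

**Lemma 6.** *Given $M$ and $T$, there are $C,\delta_0>0$ with the following property. Let $\mathcal B$ be any real Fourier multiplier and let $v_0\in\mathbb W$. Suppose $\tilde v\in C([0,T];\mathbb W)$ has norm at most $M$, and*
$$\sup_{0\le\tau\le T}\Big\|\tilde v(\tau)-e^{i\tau\mathcal B}v_0+i\int_0^\tau e^{i(\tau-\tau')\mathcal B}F(\tilde v)\,d\tau'\Big\|_{\mathbb W}\le\delta\le\delta_0.$$
*Then the solution of $(i\partial_\tau+\mathcal B)v=F(v)$, $v(0)=v_0$, exists on $[0,T]$, and $\|v-\tilde v\|_{C_\tau\mathbb W}\le C\delta$. If $v_0\in H^\infty$, then $v\in C_\tau H^\infty$.*

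*Proof.* The map $F$ is Lipschitz on the ball of radius $M+1$ in $\mathbb W$. Apply Gronwall's inequality and a continuity argument. The last assertion follows from $\|F(v)\|_{H^k}\lesssim\|v\|_\infty^2\|v\|_{H^k}$. ∎

### Proof of Theorem 2(a)

By density we may assume that $u_0$ is Schwartz. We choose three parameters in order: $\varepsilon\le1/4$ small, then $n$ large, then $N$ large.

**Step 1: a backward cascade.** Let $\Pi$ be the projection onto nonnegative Fourier modes on $\mathbb T_\theta$. Consider the smooth solution of the Szegő equation $i\partial_tz=\Pi(|z|^2z)$ with datum $e^{i\theta}+\varepsilon$. By [GG2, Section 4], at the times $t=\pm\tau_*$, where $\tau_*=\pi/(\varepsilon\sqrt{4+\varepsilon^2})$, it satisfies
$$|\hat z(k)|^2=d^2(1-d)^{k-1}\quad(k\ge1),\qquad d=\frac{\varepsilon^2}{4+\varepsilon^2}.$$
At these times $\sum_{k\ge1}|\hat z(k)|^2=d$ and $\sum_{k\ge1} k|\hat z(k)|^2=1$.

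Set $\Phi(\tau)=z(\mu(\tau-\tau_*))$. It solves $i\partial_\tau\Phi=\Pi F(\Phi)$, and Hölder's inequality gives
$$\||D_\theta|^s\Phi(0)\|_{L^2(\mathbb T)}\lesssim\varepsilon^{1-2s},\qquad \Phi(\tau_*)=e^{i\theta}+\varepsilon. \tag{7}$$

**Step 2: transfer to the plane.** Fix $\chi\in C_c^\infty(\mathbb R^2;[0,1])$ equal to $1$ on the unit disc, and put
$$U(\tau,x,y,\theta)=\chi\,\Phi(\chi^2\tau,\theta).$$
Then $i\partial_\tau U=F(U)-G$, where $G=(1-\Pi)F(U)$.

For a smooth function $H=\sum_kH_k(\tau,x,y)e^{ik\theta}$, compactly supported in $(x,y)$, write
$$[H]=\sum_kH_k\,e^{i(kn+\sqrt n)y}.$$
Then $\|[H]\|_{\mathbb W}\le\sum_k\|H_k\|_{\mathbb W}$ uniformly in $n$, and $F([U])=[F(U)]$.

For $n\ge4$, the frequency $kn+\sqrt n$ is at least $\sqrt n$ if $k\ge0$, and at most $-\sqrt n$ if $k<0$. Since $\sum_k\|\partial_yH_k\|_{\mathbb W}<\infty$, it follows that
$$\|\Pi_-[U]\|_{\mathbb W}+\|\Pi_-[\partial_\tau U]\|_{\mathbb W}+\|\Pi_+[G]\|_{\mathbb W}\le C_\varepsilon n^{-1/2}.$$
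Consequently $\tilde v=\Pi_+[U]$ satisfies, in $\mathbb W$ and uniformly on $[0,\tau_*]$,
$$i\partial_\tau\tilde v=F(\tilde v)-\Pi_-[G]+O_\varepsilon(n^{-1/2}). \tag{8}$$

Next, use
$$\Big|\big|k+\tfrac{\sqrt n+\eta}{n}\big|^s-k^s\Big|\le\big|\tfrac{\sqrt n+\eta}{n}\big|^s$$
on each term of $[U](0)=\sum_{k\ge0}\hat\Phi(0,k)\chi e^{i(kn+\sqrt n)y}$. With (7), this gives for large $n$
$$n^{-s}\||D_y|^s\tilde v(0)\|_2\le\big\|\chi\cdot(|D_\theta|^s\Phi)(0,ny)\big\|_2+C_\varepsilon n^{-s/2}\le C\varepsilon^{1-2s}. \tag{9}$$
The last constant is independent of $\varepsilon$.

**Step 3: rescaling.** Put
$$\lambda=\varepsilon^{s-1/2}n^{-s}N^{1/2-s},\qquad \nu=N/\lambda^2.$$
Because $0<s<1/2$, both $\lambda$ and $\nu$ tend to infinity with $N$. The function
$$u(t,x,y)=\lambda v\big(\lambda^2t,x,N(y-t)\big)$$
solves (1) exactly when
$$(i\partial_\tau+\mathcal B)v=F(v),\qquad \mathcal B=\lambda^{-2}\partial_x^2-\nu(|D_y|-D_y).$$

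Choose $v_0=\tilde v(0)+\lambda^{-1}u_0(x,y/N)\in H^\infty$. The second term is $O(\lambda^{-1})$ in $\mathbb W$. Since $\tilde v=\Pi_+\tilde v$, we also have $\mathcal B\tilde v=O_\varepsilon(\lambda^{-2})$ in $\mathbb W$.

The remaining term $\Pi_-[G]$ in (8) is oscillatory. For $\eta<0$, the symbol of $\mathcal B$ has modulus at least $2\nu|\eta|$. Integrating by parts in time, we bound the Fourier transform of $\int_0^\tau e^{i(\tau-\tau')\mathcal B}\Pi_-[G]\,d\tau'$ by
$$C_\varepsilon\min\Big(1,\frac1{\nu|\eta|}\Big)\Big(|\widehat{[G]}(0)|+\int_0^{\tau_*}|\partial_\tau\widehat{[G]}|\,d\tau\Big).$$
This tends to $0$ in $L^1$ as $N\to\infty$, by dominated convergence.

Lemma 6 therefore applies for large $n$ and then large $N$, with constants depending only on $\varepsilon$. It yields
$$\limsup_{N\to\infty}\|v(\tau_*)-[U](\tau_*)\|_\infty\le C_\varepsilon n^{-1/2}.$$
By (7), we can thus arrange $|v(\tau_*)-e^{i(n+\sqrt n)y}|\le1/2$ on the unit disc.

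**Step 4: the norms.** Test $v(\tau_*)$ against $\psi e^{i(n+\sqrt n)y}$, where $\psi\ge0$ is a fixed nonzero bump in the unit disc. Since $|\eta|^{-2s}$ is locally integrable,
$$\||D_y|^{-s}(\psi e^{i(n+\sqrt n)y})\|_2\lesssim n^{-s}.$$
Hence $\||D_y|^sv(\tau_*)\|_2\ge cn^s$, with $c$ independent of $\varepsilon$.

The rescaling multiplies $\||D_y|^s\cdot\|_2$ by $\varepsilon^{s-1/2}n^{-s}$. It multiplies the $H^{2s}_xL^2_y$ norm by $\lambda N^{-1/2}$, which tends to $0$. Using (9), we obtain for large $N$
$$\|u(0)-u_0\|_{\mathcal H^s}\le C\varepsilon^{1/2-s},\qquad \|u(\tau_*/\lambda^2)\|_{\mathcal H^s}\ge c\,\varepsilon^{s-1/2}.$$
Finally, $\tau_*/\lambda^2\to0$ as $N\to\infty$. ∎

Deleting the variable $x$, the same proof gives norm inflation for the cubic half-wave equation in $H^s(\mathbb R)$, $0<s<1/2$. In this range [CP] proved failure of uniform continuity.

### Proof of Theorem 2(b)

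Let $O_m$ be the set of $f\in\mathcal H^s$ with the following property: for some $n\ge m$ and $0<t<1/m$, the solution with datum $P_{\le n}f$ exists in $\mathcal G$ up to time $t$, and its $\mathcal H^s$ norm at time $t$ exceeds $m$.

The map $P_{\le n}:\mathcal H^s\to\mathcal G$ is bounded and the flow on $\mathcal G$ is continuous, so $O_m$ is open. If $f\in H^\infty$, then $P_{\le n}f\to f$ in $\mathcal G$. Hence $O_m$ contains all data produced by part (a) with $\delta\le1/m$, and is dense. Baire's theorem applied to $\bigcap_mO_m$ finishes the proof. ∎

### Proof of Theorem 1(b)

Take a strictly positive Schwartz function $\phi$ whose Fourier support lies where $\varphi(\eta)=1$. For example, convolve a Gaussian with $|\psi|^2$, where $\hat\psi$ is a bump with small support. Put
$$N_0=0,\quad A_0=1,\quad A_j=e^{N_{j-1}},\quad N_j=\lceil e^{A_j}\rceil,\qquad f=\sum_{j\ge0}A_je^{iN_jy}\phi.$$
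Then $f\in\mathcal H^s$ for every $s<0$. By the Borel–Cantelli lemma, almost surely $1/j\le|g_{N_j}|\le j$ for all large $j$.

Fix such an $\omega$ and a large $j$. Write $N=N_j$ and
$$f^\omega_N=\lambda\zeta e^{iNy}\phi+h,\qquad \lambda=|g_N|A_j,\quad|\zeta|=1,\quad h=f^\omega_{N_{j-1}}.$$
Then $H:=1+\|h\|_{H^4}\lesssim_\omega(\log A_j)^5$.

Rescale by $u_N(t)=\lambda v(\lambda^2t)$, so that $\mathcal B=\lambda^{-2}(\partial_x^2-|D_y|)$. With $\mathbf e=\zeta e^{iN(y-\tau/\lambda^2)}$, set
$$\tilde v=e^{-i\mu\tau\phi^2}\Big(\phi\,\mathbf e+\lambda^{-1}(1-i\mu\tau\phi^2)h-i\mu\lambda^{-1}\tau\phi^2\,\bar h\,\mathbf e^2\Big)=\sum_{k=0}^2a_k\mathbf e^k.$$
This is the first-order expansion of the ODE flow $z\mapsto ze^{-i\mu\tau|z|^2}$ at $z=\phi\mathbf e$, in the direction $h/\lambda$. Moreover,
$$(i\partial_\tau+\mathcal B)(a_k\mathbf e^k)=\mathbf e^k\big(i\partial_\tau+\lambda^{-2}(\partial_x^2+kN-|kN+D_y|)\big)a_k,$$
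and $\big|kN-|kN+\eta|\big|\le|\eta|$. So $\tilde v$ solves the rescaled equation on $[0,1]$ up to an error $O(\lambda^{-2}H^3)$ in $\mathbb W$. Lemma 6 gives
$$\|u_N(\lambda^{-2})-\lambda\tilde v(1)\|_\infty\lesssim H^3/\lambda\to0\qquad(j\to\infty).$$

The terms $k=1,2$ of $\lambda\tilde v(1)$ tend to $0$ in $\mathcal D'$, by one integration by parts and because $\lambda H/N\to0$. Also $h\to f^\omega$ in $\mathcal D'$. Hence
$$u_N(\lambda^{-2})\to mf^\omega\ \text{ in }\mathcal D',\qquad m=e^{-i\mu\phi^2}(1-i\mu\phi^2).$$
Since $|m|>1$ everywhere and $f^\omega\ne0$, this limit differs from $f^\omega$. But $\lambda^{-2}\to0$, so convergence in $C([0,T];\mathcal D')$ would force the limit to be $f^\omega$. ∎

## 5. The energy space

Let $2\le p\le3$. By (4), a weak solution has $F(u)\in L^\infty_tL^2$. It therefore lies in $C_tL^2$, satisfies Duhamel's formula, and conserves mass. The norms on the left of (3) are finite on bounded intervals. For two weak solutions, $w=u-v$ satisfies
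$$\frac d{dt}\|w\|_2^2=2\operatorname{Im}\int(F(u)-F(v))\bar w. \tag{10}$$

### The key estimate

Given two auxiliary functions $a,b$, define
$$V=\int_0^1F_z(\theta a+(1-\theta)b)\,d\theta,\qquad W=\int_0^1F_{\bar z}(\theta a+(1-\theta)b)\,d\theta,$$
$$R=F(u)-F(v)-Vw-W\bar w.$$
Here $F_z=\mu\frac{p+1}2|z|^{p-1}$ is real, and $F_{\bar z}=\mu\frac{p-1}2|z|^{p-3}z^2$. Both are Lipschitz on $\{|z|\le A\}$ with constant $CA^{p-2}$. If $a=u$ and $b=v$, then $R=0$.

**Proposition 7.** *Let $\gamma=1$ if $2\le p\le19/7$, and $\gamma=3/2$ if $p=3$. Let $u,v$ be weak solutions on an interval of length $T$ containing $t_0$. Suppose that on this interval, for some $L\ge1$,*
$$\|a\|_{\mathcal H^{1/2}},\|b\|_{\mathcal H^{1/2}}\le K,\qquad \|a\|_{L^2_xL^\infty_y},\|b\|_{L^2_xL^\infty_y}\le\sqrt L,\qquad \|R\|_{L^1_xL^2_y}\le\rho.$$
*Then, with $C=C(K,p)$,*
$$\sup_t\|w(t)\|_2\le Ce^{CTL^\gamma}\big(\|w(t_0)\|_2+\sqrt L\,\rho\big).$$

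*Proof.* We first work on an interval $I\ni t_0$ of length at most $\tau=cL^{-\gamma-1/2}$. Put $m=\|w(t_0)\|_2+\rho$.

**Step 1: Strichartz bounds.** Let
$$q=\frac8{p-1},\qquad r=\frac4{3-p},\qquad k=\frac2{p-1}.$$
Then $(q,r)$ is admissible, $1/k+2/r=1$, and $1-2/q=(5-p)/4$. The $L^k_xL^\infty_y$ norms of $V$ and $W$ are $O(L^{(p-1)/2})$. Therefore
$$\|Vw+W\bar w\|_{L^{q'}_tL^{r'}_xL^2_y}\lesssim\tau^{\frac{5-p}4}L^{\frac{p-1}2}\|w\|_{L^q_tL^r_xL^2_y}.$$
Our hypothesis on $p$ says that $\gamma+\frac12\ge\frac{2(p-1)}{5-p}$. So
$$\tau^{\frac{5-p}4}L^{\frac{p-1}2}\le c^{\frac{5-p}4}. \tag{11}$$
For small $c$ this term can be absorbed in (3). Placing $R$ in $L^{4/3}_tL^1_xL^2_y$, we get
$$\|w\|_{L^q_tL^r_xL^2_y}+\|w\|_{L^4_tL^\infty_xL^2_y}+\sum_\pm\|w^\sharp_\pm\|_{L^2_yL^\infty_tL^2_x}\lesssim m. \tag{12}$$

Since $V$ is real, it drops out of (10). The term $R$ contributes at most $C\rho m$ over $I$. It remains to estimate the integral of
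$$W\bar w^2=W\bar w_+^2+W\bar w_-^2+2W\bar w_+\bar w_-,\qquad w_\pm=\Pi_\pm w.$$

**Step 2: equal signs.** Fix $t$ and $x$. In Fourier variables, $\int W\bar w_+^2\,dy$ is a quadratic form with kernel $\widehat W(\eta_1+\eta_2)$ on $\eta_1,\eta_2\ge0$. This kernel has $L^2$ norm at most $C\|W\|_{H^{1/2}_y}$, on both $\mathbb R$ and $\mathbb T$. The same holds for the negative sign. By Cauchy–Schwarz,
$$\Big|\int W\bar w_\pm^2\,dy\Big|\lesssim\|W\|_{H^{1/2}_y}\|w\|_{L^2_y}^2.$$
The description of $H^{1/2}$ by differences gives
$$\|W\|_{H^{1/2}_y}\lesssim\big(\|a\|_{L^\infty_y}+\|b\|_{L^\infty_y}\big)^{p-2}\big(\|a\|_{H^{1/2}_y}+\|b\|_{H^{1/2}_y}\big).$$
Thus $\|W\|_{L^k_xH^{1/2}_y}\lesssim L^{(p-2)/2}$. By Hölder's inequality, (11) and (12), these terms contribute at most
$$C\tau^{\frac{5-p}4}L^{\frac{p-2}2}m^2\le CL^{-1/2}m^2.$$

**Step 3: opposite signs.** By (12), $\|w_\pm(t,\cdot,y)\|_{L^2_x}\le\phi_\pm(y\mp t)$ for functions with $\|\phi_\pm\|_2\lesssim m$. A change of variables gives
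$$\|\phi_+(y-t)\phi_-(y+t)\|_{L^2_{t,y}}\lesssim m^2.$$
On $\mathbb T$ this uses $|I|\le1$. Consequently
$$\int_I\!\int|Ww_+w_-|\lesssim\tau^{1/2}\|W\|_{L^\infty_tL^2_yL^\infty_x}\,m^2.$$

Put $\sigma=2(p-1)/(3-p)\in[2,\infty]$. The inequality $\|a\|_{L^\infty_x}^2\le\|a\|_{L^2_x}\|\partial_xa\|_{L^2_x}$, followed by the Hölder and Minkowski inequalities, gives
$$\int\|a\|_{L^\infty_x}^{2(p-1)}dy\le\|\partial_xa\|_2^{p-1}\|a\|_{L^2_xL^\sigma_y}^{p-1}.$$
The right side is $O(1)$ if $p<3$, by (4), and $O(L)$ if $p=3$. The same holds for $b$. This term therefore contributes $O(L^{-3/4}m^2)$ if $p\le19/7$, and $O(L^{-1/2}m^2)$ if $p=3$.

**Step 4: iteration.** We have shown that, on $I$,
$$\|w(t)\|_2^2\le\|w(t_0)\|_2^2+CL^{-1/2}m^2+C\rho m.$$
Hence $\|w(t)\|_2\le(1+C_1L^{-1/2})\|w(t_0)\|_2+C_1\rho$. So $\|w\|_2+\sqrt L\rho$ grows by a factor of at most $1+C_1L^{-1/2}$ in each step. At most $1+T/\tau$ steps are needed in either time direction, and $L^{-1/2}/\tau=L^\gamma/c$. ∎

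### Frequency truncation

Suppose $u,v$ are bounded by $K$ in $\mathcal H^{1/2}$. For $N\ge2$, take $a=\mathbf 1_{|D_y|\le N}u$ and $b=\mathbf 1_{|D_y|\le N}v$. Then the hypotheses of Proposition 7 hold with
$$L=C_K\log N,\qquad \rho=C_KN^{-1/12}. \tag{13}$$
The first bound is Cauchy–Schwarz in $\eta$. For the second, note that
$$|R|\lesssim(|u-a|+|v-b|)(|u|+|v|+|a|+|b|)^{p-1}.$$
Apply Hölder's inequality with all factors in $L^p_xL^{2p}_y$. By (4), this space contains $\mathcal H^{3/4-1/p}$, and $3/4-1/p\le\frac12-\frac1{12}$.

### Existence, and consequences of stability

The next two standard arguments hold for all $2\le p\le3$.

**Existence.** Project the datum and the nonlinearity to $\{\xi^2+|\eta|\le n\}$. The resulting ODE in $L^2$ has a global solution $u_n$ that conserves mass and energy.

Let $\|u_0\|_{\mathcal H^{1/2}}\le K$. While $\|u_n\|_{\mathcal H^{1/2}}\le2K$ and $|t|\le1$, Duhamel's formula gives $\|u_n(t)-u_n(0)\|_2\le C_K|t|^{1/2}$. On bounded subsets of $\mathcal H^{1/2}$, the potential energy is Lipschitz for the $L^2$ distance. Hence
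$$\|u_n(t)\|_{\mathcal H^{1/2}}^2\le K^2+C_K|t|^{1/2}.$$
This gives a uniform bound for $|t|\le T(K)$.

By the Arzelà–Ascoli and Rellich theorems, a subsequence converges to a weak solution $u$, weakly in $\mathcal H^{1/2}$ at every time. Since $u$ conserves mass, the convergence is strong in $L^2$. Thus the potential energies converge, and $E(u(t))\le E(u_0)$.

**From $L^2$ stability to the energy norm.** Suppose a weak solution $v$ is the only one with its value at any given time. Near each $t_0$ it then agrees with the solution just constructed from $v(t_0)$. So $E(v(t))\le E(v(t_0))$ whenever $|t-t_0|$ is below a uniform constant. Exchanging $t$ and $t_0$ shows that energy is conserved. It follows that $\|v(t)\|_{\mathcal H^{1/2}}$ is continuous, and weak continuity gives $v\in C_t\mathcal H^{1/2}$.

Now let $u_n$ be uniformly bounded weak solutions with $E(u_n(t))\le E(u_n(0))$. Suppose $u_n(0)\to v(0)$ in $\mathcal H^{1/2}$ and $u_n\to v$ in $C_tL^2$. If $t_n\to t$, then $u_n(t_n)\rightharpoonup v(t)$ in $\mathcal H^{1/2}$, and the energy inequality gives
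$$\limsup_n\|u_n(t_n)\|_{\mathcal H^{1/2}}\le\|v(t)\|_{\mathcal H^{1/2}}.$$
So the convergence is strong, and $u_n\to v$ in $\mathcal H^{1/2}$ uniformly on compact intervals.

### Proof of Theorem 3

Proposition 7 with $\gamma=1$ and (13) gives, for every $N\ge2$,
$$\sup_{|t-t_0|\le T}\|w(t)\|_2\le CN^{CT}\big(\|w(t_0)\|_2+N^{-1/13}\big).$$
Take $N=2+\|w(t_0)\|_2^{-13}$, or let $N\to\infty$ if $w(t_0)=0$. For each $\theta\in(0,1)$ we obtain $T=T(\theta,K)>0$ such that
$$\sup_{|t-t_0|\le T}\|u(t)-v(t)\|_2\le C\|u(t_0)-v(t_0)\|_2^\theta. \tag{14}$$
This proves uniqueness and $L^2$ stability. The preceding subsection gives existence, conservation of energy and continuous dependence.

If $\mu=1$, mass and energy bound the $\mathcal H^{1/2}$ norm. They also do so if $p<7/3$, because
$$\|u\|_{p+1}^{p+1}\lesssim\|u\|_2^{(5-p)/2}\|u\|_{\mathcal H^{1/2}}^{3(p-1)/2}.$$
In both cases the solution is global.

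Finally, let $u_0\in L^2_xH^s_y$ with $1/2<s\le1$, and choose $\theta$ with $\theta s>1/2$. Apply (14) to $u$ and its translates in $y$. This gives $\|\delta^y_\ell u(t)\|_2\lesssim|\ell|^{\theta s}$ for $|t|\le T(\theta,K)$. Hence $u$ is bounded in $L^2_xL^\infty_y$ on this interval.

We can now apply Proposition 7 with $a=u$, with $b=v$ a translate of $u$, and with $\rho=0$. It gives $\|\delta_\ell^yu(t)\|_2\le C\|\delta^y_\ell u_0\|_2$, uniformly in $\ell$. This bounds the $L^2_xH^s_y$ norm. The time step depends only on $s$ and $K$, so the argument can be iterated. ∎

### Proof of Theorem 4

**(a)** Let $u$ be another weak solution, and use the truncations in (13). For $p=3$,
$$|u|^2u-|v|^2v=(|u|^2+|v|^2)w+uv\bar w.$$
Splitting $u=a+(u-a)$ in (10), we get
$$\Big|\frac d{dt}\|w\|_2^2\Big|\le2\|v\|_\infty\Big(\sqrt L\,\|w\|_2\|w\|_{L^\infty_xL^2_y}+\|u-a\|_2\|w\|_4^2\Big).$$
The last term in parentheses is $O(N^{-1/2})$.

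Divide an interval of length $T$ into steps $I_j$ of length at most $\tau=cL^{-2}$. Put $\alpha_j=\|v\|_{L^2(I_j;L^\infty)}$. Use (12), Hölder's inequality in time, and $\tau^{1/4}\sqrt L\le1$. They show that $\|w\|_2^2+N^{-1/6}$ grows by a factor of at most $1+C\alpha_j$ on $I_j$. By Cauchy–Schwarz,
$$\sum_j\alpha_j\lesssim(1+\sqrt T\,L)\|v\|_{L^2_tL^\infty}.$$
Therefore
$$\sup_t\|w(t)\|_2^2\le CN^{C\sqrt T}\big(\|w(t_0)\|_2^2+N^{-1/6}\big).$$
As before, this gives (14) for small $T$. Iteration gives uniqueness and $L^2$ stability on $I$. The remaining assertions follow from the passage from $L^2$ stability to the energy norm.

**(b)** For $s=1/2$ we have $q=8$ in Section 3. The solution satisfies $u\in L^8_tB_4$ and $\partial_xu\in L^8_tL^2_yL^4_x$. Let $\Delta_N$, $N\ge1$, be inhomogeneous dyadic projections in $y$. The Gagliardo–Nirenberg inequality in $x$ and Bernstein's inequality in $y$ give
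$$\|\Delta_Nu\|_\infty\lesssim\|\Delta_Nu\|_{L^\infty_yL^4_x}^{3/4}\|\Delta_N\partial_xu\|_{L^\infty_yL^4_x}^{1/4}\lesssim N^{-\frac9{32}+\frac18}\|u\|_{B_4}^{3/4}\|\partial_xu\|_{L^2_yL^4_x}^{1/4}.$$
The exponent is negative, so summing over $N$ gives $u\in L^8_tL^\infty_{x,y}$.

**(c)** Put $\Lambda(t)=\log(e+\|u(t)\|_{L^2_xH^s_y})$. Splitting at frequency $N$ gives
$$\|u\|_{L^2_xL^\infty_y}\lesssim\sqrt{\log N}\,\|u\|_{\mathcal H^{1/2}}+N^{1/2-s}\|u\|_{L^2_xH^s_y}.$$
Optimizing in $N$, we get $\|u\|_{L^2_xL^\infty_y}^2\le C\Lambda$. Apply Proposition 7 to $u$ and its translates, with $\rho=0$. It yields
$$\Lambda(t_1)\le\Lambda(t)+C_2+C(t_1-t)\sup_{[t,t_1]}\Lambda^{3/2}.$$
Let $t_1\in(t,T_*)$ be the first time at which $\Lambda(t_1)=(2+C_2)\Lambda(t)$. Since $\Lambda\ge1$, we get $\Lambda(t)\le C(T_*-t)\Lambda(t)^{3/2}$, which is the claim. ∎
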